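\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mt}{\widetilde{\mathcal{M}}}

\begin{document}
\title[A short proof of doubling inequalities for gradients]{A short proof of the doubling inequalities for gradients of Dirichlet eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Zhu's sharp doubling inequality for the gradients of Dirichlet eigenfunctions on smooth compact Riemannian manifolds. The proof treats all centers and all radii at once and uses no Carleman estimates. It rests on an elementary comparison between the gradient of an eigenfunction and the gradient of its even harmonic extension on the double manifold. We also recover the doubling inequality for the normal derivatives and, on analytic manifolds, the sharp upper bounds for the interior and boundary critical sets.
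\end{abstract}

\maketitle

\section{Introduction}
Let $(\M,g)$ be a smooth, compact, connected Riemannian manifold of dimension $n\geq 2$ with nonempty boundary. This paper concerns the local growth of the gradients of nonzero real solutions of
\begin{equation}
\left\{
\begin{array}{rll}
-\triangle_g e_\lambda&=\lambda e_\lambda \quad &\mbox{in } \M, \medskip\\
e_\lambda&=0 \quad &\mbox{on } \partial\M.
\end{array}
\right. \label{diri}
\end{equation}
We write $\mathbb B_r(x)$ for the set of points of $\M$ at distance less than $r$ from $x$. For $x\in\partial\M$ and small $r$ it is a half ball.

We first recall some earlier work. Donnelly and Fefferman \cite{DF}, \cite{DF1} proved that eigenfunctions grow by at most a factor $e^{C\sqrt\lambda}$ when the radius of a ball is doubled, and used this to estimate nodal sets on analytic manifolds. They handled the boundary by passing to the double manifold, whose metric is Lipschitz. Lin \cite{Lin} gave another approach, based on harmonic extension and the frequency function of Garofalo and Lin \cite{GL}. The doubling inequality for gradients was obtained by Bakri \cite{B} on closed manifolds and by Zhu \cite{Zh} for the problem (\ref{diri}). Both authors differentiate the equation and apply Carleman estimates to the resulting system. Since a Lipschitz metric is too rough for that argument, Zhu gives up the double manifold. He proves Carleman estimates in half balls for a system with mixed Dirichlet and Robin conditions, and propagates smallness separately along the boundary and in the interior.

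Our purpose is to give a much simpler proof of the main result of \cite{Zh}, in the following form.

\begin{theorem}\label{th1}
There is a constant $C$, depending only on $(\M,g)$, such that every eigenfunction in (\ref{diri}) satisfies
\begin{equation}
\|\nabla e_\lambda\|_{L^\infty(\mathbb B_{2r}(x))}\leq e^{C\sqrt\lambda}\|\nabla e_\lambda\|_{L^\infty(\mathbb B_{r}(x))}
\label{main}
\end{equation}
for all $x\in\M$ and all $r>0$.
\end{theorem}

The case $x\in\partial\M$ is \cite[Theorem 3]{Zh}, where we follow the numbering of the arXiv version. As (\ref{main}) can be iterated, it does not matter whether half balls are defined by the distance or by Fermi coordinates. Theorem \ref{th1} also contains the interior doubling inequality of \cite{Zh}, with a constant independent of the distance to the boundary. It leads to the bound for critical sets in \cite[Theorem 4]{Zh}.

\begin{theorem}\label{th2}
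If $\M$, $\partial\M$ and $g$ are real analytic, then
\[
H^{n-1}(\{x\in\M:\ \nabla e_\lambda(x)=0\})\leq C\sqrt\lambda,
\]
where $C$ depends only on $(\M,g)$.
\end{theorem}

We turn to the boundary. Let $\nu$ be the unit outer normal, and let $\mathbf B_r(x)$ denote a geodesic ball of $\partial\M$. The boundary doubling inequality \cite[Theorem 1]{Zh} was derived from the inequality of Donnelly and Fefferman and a Cauchy estimate proved in \cite{Zh1} by another Carleman estimate. We deduce it from Theorem \ref{th1} by an energy argument, in a stronger form.

\begin{theorem}\label{th3}
There are positive constants $C$ and $r_0$, depending only on the smooth manifold $(\M,g)$, such that for $x\in\partial\M$ and $0<r<r_0$,
\begin{equation}
\|\partial_\nu e_\lambda\|_{L^\infty(\mathbf B_{2r}(x))}\leq
\|\nabla e_\lambda\|_{L^\infty(\mathbb B_{2r}(x))}\leq e^{C\sqrt\lambda}\|\partial_\nu e_\lambda\|_{L^\infty(\mathbf B_{r}(x))}.
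\label{bdry}
\end{equation}
\end{theorem}

Its consequence is \cite[Theorem 2]{Zh}, which for planar domains is due to Toth and Zelditch \cite{TZ}.

\begin{theorem}\label{th4}
If $\M$, $\partial\M$ and $g$ are real analytic, then
\[
H^{n-2}(\{x\in\partial\M:\ \nabla e_\lambda(x)=0\})\leq C\sqrt\lambda,
\]
where $C$ depends only on $(\M,g)$.
\end{theorem}

The idea is that the equation need not be differentiated, so that the double manifold can be used after all. The function $u=e_\lambda(x)\cosh(\sqrt\lambda\,t)$ is harmonic, and so is $u$ minus any constant. The frequency function therefore controls the growth of $\nabla u$. We show in Lemma \ref{lift} that $|\nabla u|$ and $|\nabla e_\lambda|$ have comparable suprema on every ball, however small. It matters that the extension is even. The usual extension $e_\lambda e^{\sqrt\lambda t}$ has $t$-derivative $\sqrt\lambda\,e_\lambda$ at $t=0$, which is not controlled by $\nabla e_\lambda$ near an extremum of $e_\lambda$.

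Apart from this comparison, the ideas are known. The double manifold and the chain of balls come from \cite{DF}, \cite{DF1}. Mangoubi \cite{Man} used the even extension to study the growth of $e_\lambda$ itself. Gradients of harmonic functions were studied in \cite{GL} and \cite{LM}, and Burq and Moyano \cite{BM} applied \cite{LM} on the double manifold to prove spectral inequalities. The reduction of a Cauchy estimate to an interior three-ball inequality, by extending the solution across the boundary, is the method of \cite{ARRV}. The counting of zeros follows \cite{DF}, \cite{Lin} and \cite{HL}. We prove everything that we need from these works. Theorems \ref{th1} and \ref{th3} rely only on basic elliptic theory. Theorems \ref{th2} and \ref{th4} also use the analyticity theorem of \cite{MN}.

\begin{remark}
The proof of Theorem \ref{th1} applies without change to nonconstant eigenfunctions on any closed connected manifold with a Lipschitz metric. It thus gives Bakri's doubling inequality and, by even reflection, the inequality (\ref{main}) for nonconstant Neumann eigenfunctions.
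\end{remark}

The paper is organized as follows. In Section 2 we introduce the harmonic extension and state a growth estimate for harmonic functions. Section 3 contains the proofs of Theorems \ref{th1} and \ref{th3}, and Section 4 those of Theorems \ref{th2} and \ref{th4}. The growth estimate is proved in Section 5. Constants $c$, $C$ are positive, independent of $e_\lambda$ and $\lambda$, and may change from line to line. Since $\lambda\geq\lambda_1>0$, constant factors can be absorbed into $e^{C\sqrt\lambda}$.

\section{Harmonic extension on the double manifold}

Let $\Mt$ be the closed manifold obtained by gluing two copies of $\M$ along $\partial\M$. Near $\partial\M$ we use Fermi coordinates $(x',x_n)$, where $x_n$ is the signed distance to $\partial\M$. The reflected metric $g_{ij}(x',|x_n|)\,dx_i\,dx_j+dx_n^2$ is Lipschitz. The odd extension of $e_\lambda$, denoted by the same letter, is $C^1$ and solves the equation on each side. It is therefore a weak solution of $-\triangle_g e_\lambda=\lambda e_\lambda$ on $\Mt$. For $p\in\Mt$, put
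\[
G_p(r)=\sup_{\mathbb B_r(p)}|\nabla e_\lambda|,
\]
where the ball is taken in $\Mt$. The folding map $\Mt\to\M$ preserves $|\nabla e_\lambda|$ and the lengths of curves. Hence for $p\in\M$ the value $G_p(r)$ is the same if the ball is taken in $\M$.

Let $X=\Mt\times\mathbb R$ with the product metric, and denote its balls by $\mathcal B_r(P)$. The function
\[
u(x,t)=e_\lambda(x)\cosh(\sqrt\lambda\, t)
\]
is harmonic on $X$. The following comparison is the key to the proof.

\begin{lemma}\label{lift}
For all $p\in\Mt$ and $r>0$,
\begin{equation}
G_p(r)\leq \sup_{\mathcal B_r(p,0)}|\nabla u|\leq Ce^{2\sqrt\lambda\, r}G_p(r).
\label{compare}
\end{equation}
\end{lemma}

\begin{proof}
The first inequality follows by setting $t=0$. Since $|\sinh s|\leq |s|\cosh s$, we have
\[
|\nabla u|\leq e^{\sqrt\lambda\, r}\big(|\nabla e_\lambda|+\lambda r|e_\lambda|\big)\quad\mbox{for } |t|\leq r.
\]
Testing the equation with $\eta=(r-\operatorname{dist}(\cdot,p))_+$ gives
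\[
\lambda\Big|\int e_\lambda\eta\Big|=\Big|\int\nabla e_\lambda\cdot\nabla\eta\Big|\leq G_p(r)\vol(\mathbb B_r(p))\leq \frac Cr\,G_p(r)\int\eta .
\]
So $\lambda r|e_\lambda|\leq CG_p(r)$ at some point of $\mathbb B_r(p)$. The oscillation of $e_\lambda$ on this ball is at most $2rG_p(r)$. Therefore, on the whole ball,
\[
\lambda r|e_\lambda|\leq (C+2\lambda r^2)G_p(r)\leq Ce^{\sqrt\lambda\, r}G_p(r).\qedhere
\]
\end{proof}

Next we fix local coordinates. Let $m=n+1$ and $E_s=\{y\in\mathbb R^m: |y|<s\}$. By compactness and a linear change of variables, each $P\in X$ is the center of a chart of uniform size in which the metric is uniformly Lipschitz and equals the identity at the origin. After shrinking the charts,
\begin{equation}
\overline{E_{s/2}}\subset\mathcal B_s(P)\subset E_{2s}
\label{balls}
\end{equation}
for all $s$ below a fixed number. In such a chart, harmonic functions are the weak solutions of
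\[
\dv(A\nabla v)=0,\qquad A=\sqrt{\det g}\,(g^{ij}),\qquad A(0)=I.
\]
By interior regularity \cite[Chapter 8]{GT}, they belong to $C^1\cap H^2_{\rm loc}$. Moreover, if $v$ is a solution in a Euclidean ball $E$ with center $y$ and radius $s$, then
\begin{equation}
|\nabla v(y)|^2\leq Cs^{-m-2}\int_E v^2,\qquad |\nabla v(y)|^2\leq Cs^{-m}\int_E|\nabla v|^2 .
\label{elliptic}
\end{equation}
The second estimate follows from the first by Poincar\'e's inequality.

The only unique continuation result we use is the following form of the monotonicity theorem of \cite{GL}. It is proved in Section 5.

\begin{proposition}\label{growth}
There are positive constants $r_1$, $\kappa$, $C$ with the following property. Let $0<2r\leq\rho\leq r_1$, let $v$ be harmonic in $\mathcal B_{16\rho}(P)$ with bounded gradient, and put $T(s)=\sup_{\mathcal B_s(P)}|\nabla v|$. Then
\begin{equation}
T(2r)\,T(\rho)^\kappa\leq C\,T(r)\,T(16\rho)^\kappa .
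\label{grow}
\end{equation}
\end{proposition}

The choice $\rho=2r$ gives the three-ball inequality
\begin{equation}
T(2r)\leq C\,T(r)^{\theta}\,T(32r)^{1-\theta},\qquad \theta=\frac1{1+\kappa}.
\label{three}
\end{equation}

\section{Doubling inequalities}

In this section and the next, we normalize $\max|\nabla e_\lambda|=1$.

\begin{proof}[Proof of Theorem \ref{th1}]
Apply Proposition \ref{growth} to $u$ with $P=(p,0)$ and $\rho=r_1$. By Lemma \ref{lift} and $G_p(16r_1)\leq1$,
\begin{equation}
G_p(2r)\,G_p(r_1)^\kappa\leq e^{C\sqrt\lambda}\,G_p(r)\qquad\mbox{for } p\in\Mt,\ 0<r\leq r_1/2.
\label{key}
\end{equation}
If $\operatorname{dist}(p,q)\leq r_1/2$, then $G_q(r_1/2)\leq G_p(r_1)$. So (\ref{key}) with $r=r_1/2$ gives
\[
G_p(r_1/2)\geq e^{-C\sqrt\lambda}\,G_q(r_1/2)^{1+\kappa}.
\]
Every point of $\Mt$ is reached from a point where $|\nabla e_\lambda|=1$ in a bounded number of steps of length at most $r_1/2$. Hence
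\begin{equation}
G_p(r_1/2)\geq e^{-C\sqrt\lambda}\qquad\mbox{for all } p\in\Mt.
\label{lower}
\end{equation}
For $r\geq r_1/2$, this and $G_p(2r)\leq 1$ give (\ref{main}). For $r\leq r_1/2$, we obtain (\ref{main}) by inserting (\ref{lower}) into (\ref{key}).
\end{proof}

For the boundary inequality we extend $u$ by zero. If the normal derivative is small, the extension is close to a harmonic function, which must then be small on one side of the boundary.

\begin{proof}[Proof of Theorem \ref{th3}]
The first inequality in (\ref{bdry}) is clear. Let $P=(x,0)$. We use the chart $y=(y',y_m)$ in which $y'$ consists of $t$ and geodesic normal coordinates of $\partial\M$ at $x$, and $y_m$ is the signed distance to $\partial\M$, positive in $\M$. Take $r_0\leq r_1$ small enough for these charts, and set
\[
S=\sup_{\mathcal B_{2r}(P)}|\nabla u|,\qquad \varepsilon=\sup_{E_r\cap\{y_m=0\}}|\nabla u|\leq S.
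\]
Since $u$ vanishes on $\{y_m=0\}$, we have $\varepsilon\leq e^{\sqrt\lambda\, r}\|\partial_\nu e_\lambda\|_{L^\infty(\mathbf B_r(x))}$. Also $0<G_x(2r)\leq S$ by Theorem \ref{th1} and Lemma \ref{lift}. It therefore suffices to show that $S\leq e^{C\sqrt\lambda}\varepsilon$.

Let $u^+$ equal $u$ for $y_m>0$ and $0$ for $y_m\leq0$. Write $u^+=w+z$ in $E_r$, where $w$ is harmonic and $z\in H^1_0(E_r)$. Let $f(y')$ be the last component of $A\nabla u$ at $(y',0)$, so that $|f|\leq C\varepsilon$. For $\varphi\in C_0^\infty(E_r)$, integration by parts gives
\[
\int_{E_r}A\nabla z\cdot\nabla\varphi=\int_{E_r}A\nabla u^+\cdot\nabla\varphi=-\int_{\{y_m=0\}}f\varphi\,dy'=\int_{E_r\cap\{y_m>0\}}f(y')\,\partial_m\varphi\,dy .
\]
By density, the first and last terms are also equal for $\varphi=z$. Thus
\[
\int_{E_r}|\nabla z|^2\leq C\varepsilon^2r^m,\qquad\mbox{and hence}\qquad \int_{E_r}|\nabla w|^2\leq CS^2r^m .
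\]
Put $s=r/1000$. Since $z$ is harmonic away from $\{y_m=0\}$, the estimate (\ref{elliptic}) yields
\begin{equation}
|\nabla z|\leq C\varepsilon\ \mbox{ in } E_{r/2}\cap\{|y_m|\geq s\},\qquad |\nabla w|\leq CS\ \mbox{ in } E_{r/2}.
\label{zw}
\end{equation}

Let $P^\pm=(p^\pm,0)$ be the points with $y'=0$ and $y_m=\pm2s$. Then
\[
\mathcal B_s(P^\pm)\subset\{\pm y_m>s\},\qquad \mathcal B_s(P^+)\subset\mathcal B_{8s}(P^-),\qquad \mathcal B_{128s}(P^-)\subset E_{r/2}.
\]
In $\mathcal B_s(P^-)$ we have $w=-z$, so $|\nabla w|\leq C\varepsilon$ there. We apply (\ref{three}) to $w$ at $P^-$ with the radii $s$, $2s$ and $4s$, and obtain $|\nabla w|\leq C\varepsilon^\gamma S^{1-\gamma}$ in $\mathcal B_{8s}(P^-)$, where $\gamma=\theta^3$. In $\mathcal B_s(P^+)$ we have $u=w+z$. Using (\ref{zw}) and $\varepsilon\leq S$, we get
\[
G_{p^+}(s)\leq C\varepsilon^\gamma S^{1-\gamma}.
\]
On the other hand, Lemma \ref{lift} and twelve applications of Theorem \ref{th1} give
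\[
S\leq e^{C\sqrt\lambda}G_x(2r)\leq e^{C\sqrt\lambda}G_{p^+}(2^{12}s)\leq e^{C\sqrt\lambda}G_{p^+}(s).
\]
The last two displays imply $S\leq e^{C\sqrt\lambda}\varepsilon$.
\end{proof}

\section{Upper bounds of critical sets}

We begin with a standard estimate for zero sets, cf.\ \cite{DF} and \cite{HL}. Let $b_1,\dots,b_d$ be the standard basis of $\mathbb R^d$, $d\geq1$, and let $\delta=1/(4\sqrt d)$.

\begin{lemma}\label{zeros}
Let $F$ be holomorphic with $|F|\leq1$ in $\{z\in\mathbb C^d:|z|<8\}$, and real at real points. Let $K>0$, and suppose that there are $a_1,\dots,a_d\in\mathbb R^d$ with $|a_j-b_j|\leq\delta$ and $|F(a_j)|\geq e^{-K}$. Then the set $\Sigma=\{x\in\mathbb R^d:|x|<\delta,\ F(x)=0\}$ satisfies $H^{d-1}(\Sigma)\leq C(d)K$.
\end{lemma}

\begin{proof}
Let $\omega\in S^{d-1}$. By Jensen's formula in $\{|\zeta|\leq4\}$, the function $\zeta\mapsto F(a_j+\zeta\omega)$ has at most $K/\log2$ zeros with $|\zeta|\leq2$. On $\Sigma$ we have $\frac12\leq|x-a_j|\leq2$. So each fiber of the radial projection $\pi_j(x)=(x-a_j)/|x-a_j|$ contains at most $K/\log 2$ points of $\Sigma$. This settles the case $d=1$.

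Let $d\geq2$. As $F$ vanishes to finite order at every point, $\Sigma$ is a countable disjoint union of Borel subsets of the smooth hypersurfaces $\{\partial^\alpha F=0,\ \nabla\partial^\alpha F\neq0\}$. On a hypersurface with unit normal $\xi$, the Jacobian of $\pi_j$ is $J_j=|\xi\cdot(x-a_j)|\,|x-a_j|^{-d}$. For some $j$ we have $|\xi\cdot b_j|\geq4\delta$, and then $|\xi\cdot(x-a_j)|\geq2\delta$. By the area formula,
\[
2^{1-d}\delta\,H^{d-1}(\Sigma)\leq\sum_{j=1}^d\int_\Sigma J_j\,dH^{d-1}\leq d\,H^{d-1}(S^{d-1})\frac K{\log2}.\qedhere
\]
\end{proof}

We also use the theorem of Morrey and Nirenberg \cite{MN}: a solution of a second order linear elliptic equation with analytic coefficients is analytic in the interior, and up to any analytic part of the boundary on which it vanishes.

\begin{proof}[Proof of Theorems \ref{th2} and \ref{th4}]
Fix $p\in\M$ and an analytic chart centered at $p$, in which $\M$ is a ball if $p\notin\partial\M$, and a half ball in $\{x_n\geq0\}$ if $p\in\partial\M$. By compactness, it suffices to prove both bounds in a neighborhood of $p$ that does not depend on $e_\lambda$.

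We first make the analyticity uniform. Consider the Banach space, with the supremum norm, of bounded continuous functions on $\M\times(-1,1)$ that are harmonic in the interior and vanish on $\partial\M\times(-1,1)$. By the Schauder estimates, the symmetric convex sets
\[
\{v:\ |\partial_x^\alpha v(p,0)|\leq k^{|\alpha|+1}\alpha!\ \mbox{ for all }\alpha\},\qquad k=1,2,\dots,
\]
are closed. By \cite{MN} they cover the space, so by Baire's theorem one of them contains a ball about $0$. Since $\|e_\lambda\|_{L^\infty}\leq\operatorname{diam}\M$, taking $v=u$ gives
\[
|\partial^\alpha e_\lambda(p)|\leq e^{C\sqrt\lambda}\,k^{|\alpha|}\alpha!
\]
with $k$ independent of $e_\lambda$. The Taylor series at $p$ thus extends $e_\lambda$ holomorphically to a fixed complex ball. After a fixed dilation of the chart, the first derivatives of $e_\lambda$ are holomorphic and bounded by $e^{C\sqrt\lambda}$ in $\{z\in\mathbb C^n:|z|<8\}$.

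For Theorem \ref{th2}, take $d=n$ and $F=e^{-C\sqrt\lambda}\sum_j(\partial_je_\lambda)^2$, with $C$ so large that $|F|\leq1$. The zeros of $F$ in $\M$ are the critical points. Each $b_j$ is a point of $\M$, and by Theorem \ref{th1} the supremum of $|\nabla e_\lambda|$ over a ball of fixed radius about it is at least $e^{-C\sqrt\lambda}$. Hence Lemma \ref{zeros} applies with $K=C\sqrt\lambda$, and gives the bound in $\{|x|<\delta\}$.

For Theorem \ref{th4}, let $p\in\partial\M$, $d=n-1$ and $F(z')=e^{-C\sqrt\lambda}\partial_ne_\lambda(z',0)$. On the boundary, $|\partial_ne_\lambda|$ is comparable to $|\partial_\nu e_\lambda|=|\nabla e_\lambda|$. By Theorems \ref{th1} and \ref{th3}, its supremum over a boundary ball of fixed radius is at least $e^{-C\sqrt\lambda}$. So Lemma \ref{zeros} applies again with $K=C\sqrt\lambda$.
\end{proof}

\section{Proof of the growth estimate}

The argument is the frequency computation of \cite{GL}, in the well-known form that avoids polar coordinates; see e.g.\ \cite{LM1}.

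\begin{proof}[Proof of Proposition \ref{growth}]
We work in the chart at $P$, with $r_1$ so small that (\ref{balls}) holds for $s\leq16r_1$. We may assume that $T(\rho)>0$ and, after subtracting a constant, that $v(0)=0$. Put
\[
\mu=\frac{Ay\cdot y}{|y|^2},\qquad Z=\frac{Ay}\mu,\qquad q=A\nabla v\cdot\nabla v,\qquad v_A=A\nabla v\cdot\frac y{|y|}.
\]
Since $A$ is Lipschitz and $A(0)=I$, we have $\mu=1+O(|y|)$, $\nabla\mu=O(1)$ and $\partial_iZ_k=\delta_{ik}+O(|y|)$ almost everywhere. For $0<s\leq8\rho$, define
\[
H(s)=\int_{\partial E_s}\mu v^2,\qquad D(s)=\int_{E_s}q=\int_{\partial E_s}v\,v_A,\qquad h(s)=s^{1-m}H(s).
\]
The equation $\dv(A\nabla v)=0$ gives the identities
\begin{align*}
\dv(v^2Ay)&=2|y|\,v\,v_A+(m+O(|y|))\,v^2,\\
\dv\big(qZ-2(Z\cdot\nabla v)A\nabla v\big)&=q\dv Z+Z_k(\partial_kA)\nabla v\cdot\nabla v-2(A\nabla v)_i\,\partial_iZ_k\,\partial_kv\\
&=(m-2+O(|y|))\,q .
\end{align*}
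The two vector fields are continuous and lie in $H^1_{\rm loc}$. Their fluxes through $\partial E_s$ are $sH(s)$ and $s\int_{\partial E_s}(q-2v_A^2/\mu)$, respectively. By the divergence theorem, $H$ and $D$ are locally Lipschitz, and for almost every $s$,
\begin{equation}
H'=2D+\Big(\frac{m-1}s+O(1)\Big)H,\qquad
D'=2\int_{\partial E_s}\frac{v_A^2}\mu+\Big(\frac{m-2}s+O(1)\Big)D.
\label{HD}
\end{equation}

In particular, $e^{Cs}h(s)$ is nondecreasing, so $\int_{E_s}v^2\leq Cs^mh(s)$. From this, (\ref{balls}), (\ref{elliptic}) and $v(0)=0$, we obtain
\begin{equation}
s^2T(s)^2\leq Ch(4s)\quad(s\leq\rho),\qquad h(s/2)\leq Cs^2T(s)^2\quad(s\leq16\rho).
\label{Th}
\end{equation}
Thus $h(4\rho)>0$, and $\{h>0\}$ is an interval $(a,8\rho]$. On this interval $D>0$, because $v(0)=0$. Let $N=sD/H$. The Cauchy--Schwarz inequality gives $D^2\leq H\int_{\partial E_s}v_A^2/\mu$. Hence (\ref{HD}) implies
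\begin{equation}
(\log N)'=\frac1s+\frac{D'}D-\frac{H'}H\geq-C,\qquad(\log h)'=\frac{2N}s+O(1).
\label{mono}
\end{equation}
So $N$ is bounded on $(a,8\rho]$. If $a$ were positive, $\log h$ would stay bounded as $s\downarrow a$, although $h(a)=0$. Therefore $a=0$.

By (\ref{mono}), $N\leq CN(4\rho)$ on $(0,4\rho]$ and $N\geq cN(4\rho)$ on $[4\rho,8\rho]$. Since $8r\leq4\rho$, integrating $(\log h)'$ gives
\[
\log\frac{h(8r)}{h(r/2)}\leq CN(4\rho)+C\leq\kappa\log\frac{h(8\rho)}{h(4\rho)}+C
\]
for a fixed $\kappa>0$. By (\ref{Th}), we have $T(r)>0$ and
\[
\frac{T(2r)^2}{T(r)^2}\leq C\,\frac{h(8r)}{h(r/2)},\qquad \frac{h(8\rho)}{h(4\rho)}\leq C\,\frac{T(16\rho)^2}{T(\rho)^2}.
\]
The last two displays give (\ref{grow}).
\end{proof}

\begin{thebibliography}{ARRV}

\bibitem[ARRV]{ARRV} G. Alessandrini, L. Rondi, E. Rosset and S. Vessella, The stability for the Cauchy problem for elliptic equations, Inverse Problems, 25(2009), 123004.

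\bibitem[B]{B} L. Bakri, Critical set of eigenfunctions of the Laplacian, J. Geom. Phys., 62(2012), 2024--2037.

\bibitem[BM]{BM} N. Burq and I. Moyano, Propagation of smallness and control for heat equations, arXiv:1912.07402.

\bibitem[DF]{DF} H. Donnelly and C. Fefferman, Nodal sets of eigenfunctions on Riemannian manifolds, Invent. Math., 93(1988), 161--183.

\bibitem[DF1]{DF1} H. Donnelly and C. Fefferman, Nodal sets of eigenfunctions: Riemannian manifolds with boundary, in: Analysis, Et Cetera, Academic Press, Boston, 1990, 251--262.

\bibitem[GL]{GL} N. Garofalo and F.-H. Lin, Monotonicity properties of variational integrals, $A_p$ weights and unique continuation, Indiana Univ. Math. J., 35(1986), 245--268.

\bibitem[GT]{GT} D. Gilbarg and N. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, Berlin, 1983.

\bibitem[HL]{HL} Q. Han and F.-H. Lin, Nodal Sets of Solutions of Elliptic Differential Equations, book manuscript.

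\bibitem[Lin]{Lin} F.-H. Lin, Nodal sets of solutions of elliptic and parabolic equations, Comm. Pure Appl. Math., 44(1991), 287--308.

\bibitem[LM]{LM} A. Logunov and E. Malinnikova, Quantitative propagation of smallness for solutions of elliptic equations, arXiv:1711.10076.

\bibitem[LM1]{LM1} A. Logunov and E. Malinnikova, Lecture notes on quantitative unique continuation for solutions of second order elliptic equations, in: Harmonic Analysis and Applications, IAS/Park City Math. Ser. 27, Amer. Math. Soc., 2020.

\bibitem[Man]{Man} D. Mangoubi, The effect of curvature on convexity properties of harmonic functions and eigenfunctions, arXiv:1112.4352.

\bibitem[MN]{MN} C. B. Morrey and L. Nirenberg, On the analyticity of the solutions of linear elliptic systems of partial differential equations, Comm. Pure Appl. Math., 10(1957), 271--290.

\bibitem[TZ]{TZ} J. Toth and S. Zelditch, Counting nodal lines which touch the boundary of an analytic domain, J. Differential Geom., 81(2009), 649--686.

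\bibitem[Zh]{Zh} J. Zhu, Doubling inequalities and critical sets of Dirichlet eigenfunctions, J. Funct. Anal., 281(2021), no. 8, 109155; arXiv:2010.04350.

\bibitem[Zh1]{Zh1} J. Zhu, Nodal sets of Robin and Neumann eigenfunctions, arXiv:1810.12974.

\end{thebibliography}
\end{document}
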